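# Full execution-time opacity in one-clock parametric timed automata: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** A timed system is fully execution-time opaque when its secret and non-secret runs have the same set of durations. André, Arcile and Lefaucheux considered this property for parametric timed automata with one clock, integer-valued parameters and dense time. They proved that the existence of an opaque valuation is undecidable for sufficiently many parameters, whereas for one parameter all opaque valuations can be computed. Both results were obtained from a separate theorem on parametric semi-linear sets. We give short proofs that need no such theorem. Undecidability comes from a single inclusion between unions of periodic sets. Decidability comes from the pigeonhole principle and from writing numbers in base $p$, where $p$ is the parameter. We also recover the decidability of the existential variant.

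## 1 Introduction

The running time of a program may reveal which of its branches was executed. *Opacity* is the requirement that observations of this kind disclose no secret. For timed automata (TAs) [AD94], opacity is undecidable when the attacker sees timestamped actions [Cas09].

*Execution-time opacity* (ET-opacity) [ALMS22] considers an attacker who measures only the total duration of a run, and wants to know whether a private location was visited. A TA is *fully* ET-opaque if private and public runs have the same durations, and *∃-ET-opaque* if they share at least one duration. In parametric timed automata (PTAs) [AHV93], the timing constants may be unknown. One then asks whether the set of opaque parameter valuations is empty (problems FOE and ∃OE), or asks for the set itself (FOS, in the case of full ET-opacity).

### 1.1 Contributions

We reprove the main result of André, Arcile and Lefaucheux [AAL24], for one-clock PTAs with integer-valued parameters over dense time.

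1. **FOE is undecidable** for some fixed number of parameters (Theorem 1).
2. **FOE is decidable and FOS is solvable** for one parameter (Theorem 2). The opaque valuations form an effectively ultimately periodic set.

The only outside results used are Kleene's theorem, Presburger's theorem and the undecidability of Hilbert's tenth problem (Appendix A).

For Theorem 1, we observe that a loop on one clock generates the *non*-multiples of a parameter $t$. The first positive duration that is a multiple of both $t$ and $t+1$ is $t(t+1)$. Opacity can therefore express $s\le t(t+1)$. One such inequality, together with divisibility tests, encodes a Diophantine equation.

For Theorem 2, we show that if some duration leaks the secret, then a duration bounded by a polynomial in the parameter $p$ does. Such a duration has a bounded number of digits in base $p$, and the condition on these digits is an ordinary Presburger formula.

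We also derive the additional result of [AAL24] that **∃OE is decidable** for any number of parameters (Theorem 3). Like the original proof, this part uses the existential theory of addition and divisibility. We do not revisit the complexity bounds given there for ∃OE.

### 1.2 Related works

The proof in [AAL24] splits a PTA into reset-free automata, runs reachability synthesis on each, and combines the resulting polyhedra in a regular expression. It then relates FOE to the equality problem for linear parametric semi-linear (LpSl) sets. The undecidability of that problem, and its decidability for one parameter, are imported from Lefaucheux [Lef23]. Our normal form (Proposition 1) is essentially theirs, and we keep their ideas of cutting runs at resets, doubling time and expanding a regular expression. We obtain it directly from a region automaton in the style of [AD94]. We know [Lef23] only through its description in [AAL24], and claim no priority over it for individual arithmetic steps.

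Given the normal form, Theorem 2 could also be deduced from general results on one-parametric Presburger arithmetic, due to Bogart, Goodrick and Woods [BGW17] and to Mansutti and Starchak [MS25]. These first bound all quantifiers by an elimination procedure over $\mathbb Z[p]$, and then apply a form of the base-$p$ method of Chen, Li and Sam [CLS12]. Our pigeonhole argument (Lemma 2) replaces the whole first stage. Lemma 3 is the case of the base-$p$ method that we need, and we include its proof.

Obtaining multiplication from $\operatorname{lcm}(t,t+1)$ is an idea of Robinson [Rob49]. Lemma 1 is a variant of the encodings of bounded multiplication by divisibility due to Kosovskii [Kos74] and Lipshitz [Lip81]. For TAs without parameters, the exact complexity of full ET-opacity was recently settled in [DL26].

Section 2 fixes notation and Section 3 gives the normal form. Section 4 treats FOE, Section 5 treats ∃OE, and Section 6 compares the proofs. Complete proofs are in Appendix B.

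## 2 Preliminaries

For sets $X,Y$ of non-negative reals, let $X+Y=\{d+e : d\in X,\ e\in Y\}$. Let $X^*$ be the set of finite sums of elements of $X$, including the empty sum $0$. We write $a\mathbb N$ for $\{a\}^*$, and $[\![a,b]\!]$ for the set of integers $z$ with $a\le z\le b$.

### 2.1 Parametric timed automata

Fix a clock $x$ and a finite set $\mathbb P$ of parameters. A *valuation* is a map $v:\mathbb P\to\mathbb N$. A *linear term* is an affine combination of parameters with coefficients in $\mathbb Z$. We identify a term with its value when $v$ is clear. A *guard* is a conjunction of constraints $x\bowtie\theta$, where $\theta$ is a linear term and ${\bowtie}\in\{<,\le,=,\ge,>\}$.

**Definition 1 (One-clock PTA).** A one-clock PTA $\mathcal A$ consists of:

1. a finite set of locations, with an initial location $\ell_0$, a private location $\ell_{priv}$ and a final location $\ell_f$;
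2. a guard for each location, called its *invariant*;
3. a finite set of edges between locations, each carrying a guard and possibly a reset of $x$.

Action labels play no role and are omitted. Under a valuation $v$, a run starts in $\ell_0$ with $x=0$ and alternates real delays and edges. A delay $d\ge0$ adds $d$ to $x$. An edge can be taken when its guard holds, and sets $x$ to $0$ if it carries a reset. The invariant of the current location must hold at all times. The *duration* of a run is the sum of its delays.

### 2.2 Execution-time opacity problems

Consider the runs that end on their first arrival in $\ell_f$. Let $D_{priv}(v)$ be the set of durations of those that visit $\ell_{priv}$, and $D_{pub}(v)$ the set of durations of those that avoid it. (If $\ell_{priv}=\ell_f$, the definitions of [AAL24] count each such run in both sets. This convention changes nothing below.)

**Definition 2 (ET-opacity).** A valuation $v$ is *fully ET-opaque* if $D_{priv}(v)=D_{pub}(v)$. It is *∃-ET-opaque* if $D_{priv}(v)\cap D_{pub}(v)\ne\emptyset$.

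> **Emptiness problem FOE (resp. ∃OE)**
> INPUT: A PTA $\mathcal A$.
> PROBLEM: Decide whether $\mathcal A$ has no fully ET-opaque (resp. ∃-ET-opaque) valuation.

> **Synthesis problem FOS**
> INPUT: A PTA $\mathcal A$.
> PROBLEM: Compute the set of fully ET-opaque valuations of $\mathcal A$.

## 3 A normal form for execution times

Let $\Theta$ consist of $0$ and the linear terms of $\mathcal A$. Two valuations lie in the same *cell* if they order $\Theta$ in the same way, ties included. There are finitely many cells. Each is defined by a conjunction of linear constraints, so they can be listed effectively.

We sample durations at half-integers. For $\sigma\in\{priv,pub\}$, put
$$S_\sigma(v)=\{z\in\mathbb N : z/2\in D_\sigma(v)\}.$$

**Definition 3 (Component).** A *component* over a cell $C$ is an expression
$$J_0+J_1^*+\dots+J_k^*,\qquad k\ge0,\quad J_j=[\![a_j,b_j]\!],$$
where $a_j,b_j$ are linear terms satisfying $0\le a_j\le b_j$ throughout $C$.

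**Proposition 1.** *Let $C$ be a cell of a one-clock PTA, and let $\sigma\in\{priv,pub\}$.*

1. *For $v\in C$, the set $D_\sigma(v)$ is a union of intervals with endpoints in $\mathbb N\cup\{\infty\}$.*
2. *One can compute a finite union of components that equals $S_\sigma(v)$ for every $v\in C$.*

By item 1, each interval $(n,n+1)$ with $n\in\mathbb N$ is contained in $D_\sigma(v)$ or disjoint from it. Hence $v$ is fully ET-opaque iff $S_{priv}(v)=S_{pub}(v)$, and ∃-ET-opaque iff these two sets intersect.

**Example 1.** Let $\ell_0$ have a resetting loop guarded by $x=p$, and an edge to $\ell_f$ guarded by $0<x<p$. For $p\ge1$, the durations form the set $(0,p)+p\mathbb N$ of positive reals that are not multiples of $p$. The sampled set is $[\![1,2p-1]\!]+\{2p\}^*$.

## 4 Undecidability and decidability of FOE for one-clock PTAs

### 4.1 Many parameters

This subsection is independent of Section 3.

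**Definition 4 (Test system).** A *test* is a condition $b\in c+a\mathbb N$, where $a,b,c$ are linear terms whose coefficients and constants are in $\mathbb N$. A *test system* is a finite list of tests, with two distinguished parameters $s,t$, that includes the test $t\in1+\mathbb N$. A *solution* is a valuation that passes all the tests and satisfies
$$s\le t(t+1).$$

Tests express equalities (take $a=0$) and inequalities (take $a=1$).

**Lemma 1.** *For some fixed $M$, it is undecidable whether a test system with $M$ parameters has a solution.*

*Sketch of proof.* Two tests force $s=t(t+1)$. When $t$ is large, any other product $y(y+1)$ is the remainder of $s$ modulo $t+y+1$. See Appendix B.2.

We now turn a test system into a single inclusion. Let its tests be $b_i\in c_i+a_i\mathbb N$ for $1\le i\le k$. Put $K=k+1$ and $T=K(1+b_1+\dots+b_k)$, and define
$$U=\bigcup_{i=1}^k\{Kb_i+i\}\ \cup\ (T,\,T+Ks),$$
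$$W=\bigcup_{i=1}^k\big(Kc_i+i+Ka_i\mathbb N\big)\ \cup\bigcup_{m\in\{t,\,t+1\}}\big((T,\,T+Km)+Km\mathbb N\big).$$
Test $i$ is checked before time $T$, in the residue class $i$ modulo $K$. The inequality is checked after time $T$, in the residue class $0$.

**Proposition 2.** *A valuation is a solution of the test system iff $U\subseteq W$. Moreover, one can build a one-clock PTA over the same parameters with $D_{pub}=W$ and $D_{priv}=U\cup W$ under every valuation.*

The fully ET-opaque valuations of this PTA are exactly the solutions of the system. Lemma 1 therefore gives:

**Theorem 1.** *For some fixed $M$, FOE is undecidable for one-clock PTAs with $M$ parameters.*

### 4.2 One parameter

The first lemma bounds the least duration that leaks the secret.

**Lemma 2.** *Let $S,S'$ be finite unions of components whose endpoints are natural numbers. Let $\Pi\ge1$ be a common multiple of all their nonzero right endpoints. If $S\setminus S'$ is nonempty, its least element is at most $\Pi^2+\Pi$.*

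With a single parameter $p$, we can take for $\Pi$ a polynomial in $p$. Opacity is then expressed by a formula of the following kind.

**Definition 5 (Bounded formula).** A *bounded formula* has $p$ as its only free variable. It is built from atoms
$$f_0(p)+f_1(p)z_1+\dots+f_n(p)z_n\ge0,\qquad f_i\in\mathbb Z[p],$$
using Boolean connectives and quantifiers over $[\![0,p^h-1]\!]$, for a fixed integer $h\ge1$.

**Lemma 3.** *From a bounded formula, one can compute a Presburger formula equivalent to it for all $p\ge2$.*

**Example 2.** Let $y,y'\in[\![0,p-1]\!]$ and $w\in\mathbb Z$. The nonlinear condition $(y-y')+wp\ge0$ is equivalent to $(y\ge y'\wedge w\ge0)\vee(y<y'\wedge w\ge1)$. The proof of Lemma 3 repeats this case distinction on the carry.

**Theorem 2.** *For a one-clock PTA with one parameter, the set of fully ET-opaque valuations is a computable finite union of points and arithmetic progressions. In particular, FOS is solvable and FOE is decidable.*

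*Sketch of proof.* All large values of $p$ lie in one cell. There, Proposition 1 and Lemma 2 express opacity by a bounded formula, and Lemma 3 applies. The remaining values are checked one by one. See Appendix B.6.

**Remark 1.** Both theorems also hold for *weak* ET-opacity [ALLMS23], which requires only $D_{priv}\subseteq D_{pub}$. For the PTA of Proposition 2 the two notions coincide. In the proof of Theorem 2, it suffices to check one inclusion instead of two.

## 5 Decidability of ∃OE for one-clock PTAs

**Theorem 3.** *∃OE is decidable for one-clock PTAs with any number of parameters.*

*Sketch of proof.* Every element of $[\![a,b]\!]^*$ is a sum of copies of at most two elements of $[\![a,b]\!]$. Membership in a component is thus existentially definable from addition and divisibility. See Appendix B.7.

## 6 Conclusion and perspectives

The table compares the two proofs of Theorems 1 and 2.

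| Step | In [AAL24] | Here |
|---|---|---|
| Normal form | Reset-free PTAs, reachability synthesis, operations on polyhedra | One region automaton, sums of intervals |
| Undecidability | LpSl equality, imported from [Lef23] | The inclusion $U\subseteq W$ |
| One parameter, large values | One-parameter LpSl equality, imported from [Lef23] | Pigeonhole principle and carries |
| One parameter, small values | Opacity of TAs, imported from [ALLMS23] | The same pigeonhole bound |

Our number $M$ depends on a fixed Diophantine equation, and we have not tried to minimize it. Lemma 2 applies to any number of parameters, but Lemma 3 needs a single base. These arguments therefore leave the case of two parameters undecided.

## A Recalling the classical results

**Kleene's theorem.** From a finite automaton, possibly with silent transitions, one can compute a regular expression for its language.

**Presburger's theorem [Pre29].** The first-order theory of $(\mathbb N;0,1,+,\le)$ has effective quantifier elimination once congruences modulo constants are added. In particular it is decidable, and a formula with one free variable defines a computable finite union of points and arithmetic progressions.

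**Davis–Putnam–Robinson–Matiyasevich theorem [Mat93].** There are fixed polynomials $P,Q\in\mathbb N[y_0,\dots,y_m]$ for which the following is undecidable: given $n\in\mathbb N$, does $P=Q$ have a solution in $\mathbb N$ with $y_0=n$?

**Bel'tyukov–Lipshitz theorem [Bel76, Lip78].** The existential theory of $(\mathbb N;0,1,+,\le,\mid)$ is decidable. This is used only for Theorem 3.

## B Proofs of the results

### B.1 Proof of Proposition 1

*Regions.* Choose terms $0=c_0<c_1<\dots<c_r$ representing the distinct non-negative values of $\Theta$ on $C$. The *regions* are, in order,
$$\{c_0\},\ (c_0,c_1),\ \{c_1\},\ \dots,\ \{c_r\},\ (c_r,\infty).$$
The truth of a guard or invariant of $\mathcal A$ depends only on the region of $x$, and not on $v\in C$.

We build a finite automaton whose letters are the regions. Its states are the pairs $(\ell,R)$ such that the invariant of $\ell$ holds on $R$, with an extra bit recording whether $\ell_{priv}$ has been visited. It starts in $(\ell_0,\{0\})$, and accepts nothing if this pair violates the invariant. States with location $\ell_f$ have no successors, and accept when the bit agrees with $\sigma$. Every other state $(\ell,R)$ has the following transitions, whenever their targets are states.

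- A silent transition leads to $(\ell,R')$, where $R'$ is the region following $R$.
- Each edge from $\ell$ to $\ell'$ whose guard holds on $R$ leads to $(\ell',\{0\})$ if it resets $x$, and to $(\ell',R)$ otherwise. This transition reads the letter $R$ if the edge resets $x$ or enters $\ell_f$. Otherwise it is silent.

Let $L$ be the accepted language. We claim that, for $v\in C$,
$$D_\sigma(v)=\bigcup_{R_1\cdots R_n\in L}(R_1+\dots+R_n).\tag{1}$$

Given a run, follow its regions in the automaton and cut it after each edge that reads a letter. Each piece starts with $x=0$. Its duration is therefore the value of $x$ when its last edge is taken, which belongs to the letter read.

Conversely, take an accepting path reading $R_1\cdots R_n$, and numbers $d_i\in R_i$. The $i$th piece of the path moves through the regions in order, from $\{0\}$ to $R_i$. Pick one clock value in each of these regions, picking $d_i$ in $R_i$. Take each edge of the piece at the value picked for its region. All guards and invariants hold, and the piece lasts $d_i$. This proves (1), and item 1 follows.

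*Sampling.* In each word of $L$, replace a region with endpoints $l\le u$ by the letter $[\![2l,2u]\!]$, with one exception: the first open region of the word, if any, becomes $[\![2l+1,2u-1]\!]$. Infinite endpoints stay infinite. All these integer intervals are nonempty. The new language $L'$ is effectively regular, since one more bit records whether an open region has been read.

Let $\lambda$ and $\mu$ be the sums of the left and of the right endpoints of $R_1,\dots,R_n$. If all $R_i$ are points, their sum is $\{\lambda\}$ and the new letters sum to $\{2\lambda\}$. Otherwise their sum is $(\lambda,\mu)$ and the new letters sum to $[\![2\lambda+1,2\mu-1]\!]$. So (1) gives
$$S_\sigma(v)=\bigcup_{J_1\cdots J_n\in L'}(J_1+\dots+J_n).$$

*Expansion.* Take a regular expression for $L'$ and read concatenation as the sum of sets. It then denotes $S_\sigma(v)$. Each letter is a component, because $[\![a,\infty]\!]=\{a\}+\{1\}^*$. The empty word gives the component $\{0\}$, and the empty language gives the empty union. Finite unions of components are closed under union, and under sum by distributivity. They are closed under star because $(X\cup Y)^*=X^*+Y^*$ and
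$$(J_0+J_1^*+\dots+J_k^*)^*=\{0\}\cup(J_0+J_0^*+J_1^*+\dots+J_k^*).$$
Item 2 follows by induction on the expression. ∎

### B.2 Proof of Lemma 1

Write $f(y)=y(y+1)$. Start from the equations $P=Q$ and $y_0=n$ of Appendix A. Introduce a variable for each subexpression, and remove products with further variables using
$$f(y+y')=f(y)+f(y')+2yy'.$$
This gives a system, solvable iff the original one is, made of linear equations and equations $w=f(y)$ between variables. The number of variables does not depend on $n$. The linear equations are already tests.

Let $G(y,w)$ denote the pair of tests
$$w\in y+y\mathbb N,\qquad w\in(y+1)\mathbb N.$$
They hold when $w=f(y)$, and they imply $w\ge f(y)$. The latter is trivial for $y=0$. For $y>0$, the number $w$ is a positive common multiple of the coprime numbers $y$ and $y+1$.

Add fresh variables $s,t$ with the tests $t\in1+\mathbb N$ and $G(t,s)$. Replace each equation $w=f(y)$ by
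$$G(y,w),\qquad t\in w+\mathbb N,\qquad s\in w+(t+y+1)\mathbb N.\tag{2}$$
We check that solvability is preserved, using the identity
$$f(t)-f(y)=(t-y)(t+y+1).\tag{3}$$

Given a solution of the equations, choose $t\ge1$ at least as large as every variable, and put $s=f(t)$. By (3), this is a solution of the test system.

Conversely, in a solution of the test system, $G(t,s)$ and $s\le f(t)$ give $s=f(t)$. By (3), the last test of (2) gives $w\equiv f(y)\pmod{t+y+1}$. The other tests of (2) give $0\le f(y)\le w\le t$. Hence $w=f(y)$. ∎

### B.3 Proof of Proposition 2

*The inclusion.* The point $Kb_i+i$ is smaller than $T$ and congruent to $i$ modulo $K$. The only part of $W$ that can contain it is thus $Kc_i+i+Ka_i\mathbb N$. So it belongs to $W$ iff test $i$ holds.

Suppose now that all tests hold, so that $t\ge1$. For $m\ge1$,
$$(T,T+Km)+Km\mathbb N=(T,\infty)\setminus(T+Km\mathbb N).$$
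Since $t$ and $t+1$ are coprime, the last two parts of $W$ cover all of $(T,\infty)$ except the points $T+jKt(t+1)$ with $j\ge1$. These points are multiples of $K$, so no other part of $W$ contains them. Hence $(T,T+Ks)\subseteq W$ iff $s\le t(t+1)$.

*The automaton.* Each part of $U$ or $W$ has the form $I+a\mathbb N$. Here $a$ is a linear term, possibly $0$, and $I$ is a point or an open interval whose endpoints are linear terms. Give each part its own location, with a resetting loop guarded by $x=a$ and an edge to $\ell_f$ guarded by $x=0$.

For every part, add a resetting edge guarded by $x\in I$ from $\ell_{priv}$ to its location. For the parts of $W$, add the same edge from $\ell_0$ as well. Finally, add an edge from $\ell_0$ to $\ell_{priv}$ guarded by $x=0$. All invariants are true.

The runs to $\ell_f$ through the location of $I+a\mathbb N$ have exactly this set of durations. Therefore $D_{pub}=W$ and $D_{priv}=U\cup W$. ∎

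### B.4 Proof of Lemma 2

Let $X=J_0+J_1^*+\dots+J_k^*$ be a component of $S$ or $S'$. We show that
$$z\in X\ \text{ and }\ z>\Pi^2\quad\Longrightarrow\quad z-\Pi\in X\ \text{ and }\ z+\Pi\in X.\tag{4}$$

Write $z=e_0+e_1+\dots+e_n$, where $e_0\in J_0$ and $e_1,\dots,e_n$ are positive elements of $J_1\cup\dots\cup J_k$. Every $e_i$ is at most $\Pi$, so $n+1>\Pi$. Two of the $n+1$ partial sums $e_0+\dots+e_i$ are therefore congruent modulo $\Pi$. Thus a nonempty block of $e_1,\dots,e_n$ has sum $c\Pi$ with $c\ge1$. Deleting this block shows that $z-c\Pi\in X$.

As $n\ge1$, some $J_j$ with $j\ge1$ has a nonzero right endpoint. That endpoint divides $\Pi$, so $X$ is closed under adding $\Pi$. This proves (4).

Let $z$ be the least element of $S\setminus S'$, and suppose that $z>\Pi^2+\Pi$. By (4), $z-\Pi\in S$. By minimality, $z-\Pi\in S'$. Applying (4) to $z-\Pi$ gives $z\in S'$, a contradiction. ∎

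### B.5 Proof of Lemma 3

Replace each quantified variable by $y_0+y_1p+\dots+y_{h-1}p^{h-1}$, and quantify instead over its digits $0\le y_i<p$. These ranges are Presburger conditions. Each atom becomes
$$w_0+w_1p+\dots+w_rp^r\ge0,\tag{5}$$
where the $w_i$ are affine forms in the digits with constant integer coefficients.

We translate (5) by induction on $r$. For $r=0$ it is a Presburger atom. For $r\ge1$, let $B$ be the sum of the absolute values of the coefficients of $w_0$, including its constant term. Then $|w_0|\le Bp$, so the carry $c=\lfloor w_0/p\rfloor$ lies between $-B$ and $B$. For integers $Y$ and $0\le\rho<p$, we have $\rho+pY\ge0$ iff $Y\ge0$. Taking $\rho=w_0-cp$ shows that (5) is equivalent to
$$\bigvee_{c=-B}^{B}\Big(cp\le w_0<(c+1)p\ \ \wedge\ \ (w_1+c)+w_2p+\dots+w_rp^{r-1}\ge0\Big).$$
In each disjunct $c$ is a constant, so the first conjunct is linear. The second has the form (5) with $r-1$ in place of $r$. ∎

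### B.6 Proof of Theorem 2

With one parameter $p$, the cells are finitely many intervals of $\mathbb N$, so one of them contains all large $p$. Apply Proposition 1 to this cell, for both $S_{priv}$ and $S_{pub}$.

Each right endpoint in the resulting components is a linear term that is non-negative for all large $p$. It is thus identically zero or eventually positive. Compute $p_0\ge2$ such that every $p\ge p_0$ lies in the cell and makes all endpoints of the second kind positive. Let $\Pi(p)$ be the product of these endpoints, or $1$ if there are none. As $\Pi$ is a polynomial, we can compute $h$ such that $\Pi(p)^2+\Pi(p)<p^h$ for all $p\ge2$.

A sum of nonempty integer intervals is the integer interval obtained by adding endpoints. Hence $z\in J_0+J_1^*+\dots+J_k^*$ iff there are $n_1,\dots,n_k\in\mathbb N$ with
$$a_0+\sum_{j=1}^k n_ja_j\ \le\ z\ \le\ b_0+\sum_{j=1}^k n_jb_j.\tag{6}$$
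Here $n_j$ counts the summands taken from $J_j$. Zero summands can be discarded, so we may require $n_j\le z$.

Let $\varphi_\sigma(p,z)$ be the disjunction, over the components of $S_\sigma$, of the formulas "there exist $n_1,\dots,n_k<p^h$ satisfying (6)". For $p\ge p_0$ and $z<p^h$, it holds iff $z\in S_\sigma(p)$. By Lemma 2, applied in both directions, a value $p\ge p_0$ is fully ET-opaque iff
$$\forall z<p^h\quad\big(\varphi_{priv}(p,z)\leftrightarrow\varphi_{pub}(p,z)\big).$$
This is a bounded formula. By Lemma 3 and Presburger's theorem, the values $p\ge p_0$ satisfying it form a computable finite union of points and arithmetic progressions.

For each $p<p_0$, apply Proposition 1 to the cell of $p$ and substitute the value of $p$. Lemma 2, together with (6) and $n_j\le z$, reduces $S_{priv}(p)=S_{pub}(p)$ to a finite check. Adding the values that pass this check completes the synthesis. ∎

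### B.7 Proof of Theorem 3

For integers $0\le a\le b$ and $e\ge0$, we have
$$e\in[\![a,b]\!]^*\iff\exists y,y'\in[\![a,b]\!]\ \ \exists u,u'\in\mathbb N:\quad y\mid u\ \wedge\ y'\mid u'\ \wedge\ e=u+u'.$$
As usual, $0\mid u$ means $u=0$. The implication from right to left is immediate, as is the case $e=0$. If $e$ is a sum of $n\ge1$ elements of $[\![a,b]\!]$, then $\lfloor e/n\rfloor$ and $\lceil e/n\rceil$ lie in $[\![a,b]\!]$, and $e$ is a sum of copies of these two numbers.

By Proposition 1, for each cell $C$ the statement
$$\exists v\in C\ \ \exists z:\quad z\in S_{priv}(v)\ \wedge\ z\in S_{pub}(v)$$
can therefore be written as an existential sentence over $(\mathbb N;0,1,+,\le,\mid)$. An ∃-ET-opaque valuation exists iff one of these finitely many sentences is true. This is decidable by the Bel'tyukov–Lipshitz theorem. ∎
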